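\documentclass[11pt, letterpaper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}

\title{A short proof of Chai's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the base change conductor of a semiabelian variety is the sum of those of its toric and Abelian parts. This was conjectured by Chai, proven for Jacobians of proper curves by Overkamp, and proven in general by Overkamp and Suzuki. Both proofs depend on a theorem of Liu, Lorenzini, and Raynaud on Lie algebras of group schemes. We avoid that theorem by writing down a sequence of dilatations which makes the complex of Néron lft-models exact and does not change the determinant of its complex of Lie algebras. The argument is the same in all characteristics.
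\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be the field of fractions of a Henselian discrete valuation ring $\Og_K$ whose residue field $k$ is perfect, and fix a uniformiser $\pi$. Every semiabelian variety $G$ over $K$ has a \emph{Néron lft-model} $\sG$. This is a smooth separated $\Og_K$-group scheme with generic fibre $G$ such that $\sG(S)=G(S_K)$ for all smooth $\Og_K$-schemes $S$. Pick a finite separable extension $L/K$, of ramification index $e_{L/K}$, over which $G$ has semiabelian reduction, and write $\sG_L$ for the Néron lft-model of $G_L$ over the valuation ring $\Og_L$ of $L$. The \emph{base change conductor} of $G$, introduced in \cite{Chai}, is the rational number
$$c(G):=\frac{1}{e_{L/K}}\,\ell_{\Og_L}\bigl(\Lie \sG_L\,/\,(\Lie\sG\otimes_{\Og_K}\Og_L)\bigr).$$
All choices of $L$ give the same value.

Suppose that $G$ is an extension of an Abelian variety $E$ by a torus $T$. Chai's conjecture \cite[(8.1)]{Chai} asserts that $c(G)=c(T)+c(E)$. The obstacle is that the complex
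$$0\to\sT\to\sG\to\sE\to 0$$
of Néron lft-models can fail to be exact, even when $G$ is a Jacobian \cite[Section 3.5]{Ov}. Chai settled the cases where $k$ is finite or $K$ has characteristic zero \cite[Theorem 4.1]{Chai}, and Cluckers, Loeser, and Nicaise \cite{CLN} recovered the second case by motivic integration. Overkamp \cite{Ov} proved the conjecture for semiabelian Jacobians of proper curves, and Overkamp and Suzuki \cite[Theorem 1.1(i)]{OS} then proved it in general, even allowing $E$ to be semiabelian. Our aim is to give a simpler proof of these results.

\begin{theorem}[Theorem \ref{Chaithm} and Corollary \ref{Jaccor}]
Let $0\to T\to G\to E\to 0$ be an exact sequence of semiabelian varieties over $K$ in which $T$ is a torus. Then
$$c(G)=c(T)+c(E).$$
In particular, Chai's conjecture is true for every semiabelian variety of the form $\Pic^0_{C/K}$, where $C$ is a proper curve over $K$.
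\end{theorem}

The proofs in \cite{Ov} and \cite{OS} both rest on a theorem of Liu, Lorenzini, and Raynaud \cite[Theorem 2.1]{LLR}. It expresses lengths of cokernels of Lie algebras through dimensions of algebraic groups over $k$, and is established by means of group smoothenings and Greenberg functors. In \cite{Ov}, it is combined with a study of Picard functors of semi-factorial models of singular curves. The deduction in \cite{OS}, the simplest known to us, dispenses with curves. It applies the theorem after a reduction to group schemes of finite type, which uses either quotients by split subtori or the finite generation of component groups.

We need none of these tools. We dilate $\sE$ in the origin of its special fibre, dilate $\sG$ in the reduced kernel of $\sG_k\to\sE_k$, and repeat. Two observations then suffice.
\begin{itemize}
\item If $\pi^b$ kills the cokernel of $\Lie\sG\to\Lie\sE$, the homomorphism obtained after $2b$ steps is smooth. This comes from substituting $\pi^bt$ for $t$ in a power series. The kernel of that homomorphism is then $\sT$.
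\item At every step, both centres have codimension $\dim E$. The determinants of the two Lie algebras are therefore multiplied by the same power of $\pi$.
\end{itemize}
Hence $\det\Lie\sG=\det\Lie\sT\otimes\det\Lie\sE$, and the theorem follows on comparing this identity with its analogue over $L$.

Several ingredients come from earlier work. The reduction to an identity of determinants is due to Chai and is spelled out in \cite[Proposition 4.1.1]{CLN}; the identity itself is also what is proven in \cite{OS}. As in \cite{Chai} and \cite{OS}, the hypothesis on $T$ enters through the vanishing of its first Galois cohomology. The ideas of following Lie algebras through dilatations, and of changing models so that a homomorphism becomes smooth, are in \cite[Section 2]{LLR}. The substitution $t\mapsto\pi^bt$ is familiar from the proof of Hensel's lemma. Our contribution is the choice of dilatations above, for which smoothness and the change in the determinants can both be read off directly.

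\section{Preliminary results}

By a \emph{smooth group} we mean a smooth separated commutative group scheme over $\Og_K$, not necessarily quasi-compact. For a smooth group $\sX$, the module
$$\Lie\sX=\ker\bigl(\sX(\Og_K[t]/\langle t^2\rangle)\to\sX(\Og_K)\bigr)$$
is a lattice in $\Lie\sX_K$ whose reduction modulo $\pi$ is $\Lie\sX_k$. Its top exterior power $\det\Lie\sX$ is a lattice in the line $\det\Lie\sX_K$. For a flat $\Og_K$-scheme $S$, separatedness allows us to regard $\sX(S)$ as a subgroup of $\sX_K(S_K)$.

\subsection{Dilatations and Lie algebras}

Let $\sX$ be a smooth group and let $Z\subseteq\sX_k$ be a closed subgroup scheme which is smooth over $k$. The \emph{dilatation} of $\sX$ in $Z$ is the affine morphism $\sX^Z\to\sX$ defined as follows. If $\Spec B\subseteq\sX$ is open and $I\subseteq B$ is the ideal of $Z$, the preimage of $\Spec B$ is the spectrum of the subring $B[\pi^{-1}I]$ of $B\otimes_{\Og_K}K$. The scheme $\sX^Z$ is a smooth group with the same generic fibre as $\sX$, and
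\begin{equation}\label{univ}
\sX^Z(S)=\{x\in\sX(S) : x_k\colon S_k\to\sX_k \text{ factors through } Z\}
\end{equation}
for every flat $\Og_K$-scheme $S$ \cite[Chapter 3.2, Propositions 1--3]{BLR}. The construction is local on $\sX$, so quasi-compactness plays no role. The next lemma is well known (cf.\ \cite[Section 2]{LLR}).

\begin{lemma}\label{Lielem}
The lattice $\Lie\sX^Z$ is the preimage of $\Lie Z$ under $\Lie\sX\to\Lie\sX_k$. In particular, if $Z$ has codimension $r$ in $\sX_k$, then
$$\det\Lie\sX^Z=\pi^r\det\Lie\sX.$$
\end{lemma}

\begin{proof}
For the first claim, apply (\ref{univ}) to $S=\Spec\Og_K[t]/\langle t^2\rangle$. It follows that $\Lie\sX/\Lie\sX^Z\cong\Lie\sX_k/\Lie Z$, and this has length $r$ because $Z$ and $\sX_k$ are smooth.
\end{proof}

Put $\sX^{(0)}:=\sX$, and let $\sX^{(n+1)}$ be the dilatation of $\sX^{(n)}$ in the origin of its special fibre. Lemma \ref{Lielem} gives
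\begin{equation}\label{congLie}
\Lie\sX^{(n)}=\pi^n\Lie\sX.
\end{equation}

\subsection{Arcs}

An \emph{arc} on a smooth group $\sX$ is a point $\gamma=\gamma(t)\in\sX(\Og_K[\![t]\!])$ which reduces to the unit section modulo $t$. Its \emph{velocity} is its reduction modulo $t^2$, an element of $\Lie\sX$. Every element of $\Lie\sX$ is the velocity of an arc, since the completion of $\sX$ along the unit section has the form $\Spf\Og_K[\![x_1,\dots,x_m]\!]$. If $\gamma$ has velocity $v$ and $a\in\Og_K$, then $\gamma(at)$ has velocity $av$.

\begin{lemma}\label{arclem}
Let $b\geq0$ be an integer and let $\gamma$ be an arc on $\sX$ with velocity in $\pi^b\Lie\sX$. Then $\gamma(\pi^bt)\in\sX^{(2b)}(\Og_K[\![t]\!])$.
\end{lemma}

\begin{proof}
Let $\Spec B\subseteq\sX$ be an affine open neighbourhood of the origin of $\sX_k$. The unit section and $\gamma$ factor through $\Spec B$, because $\Og_K$ and $\Og_K[\![t]\!]$ are local. Let $J\subseteq B$ be the ideal of the unit section. The preimage of $\Spec B$ in $\sX^{(n)}$ is $\Spec B[\pi^{-n}J]$. This follows by induction on $n$, since the ideal of the origin of the special fibre in $B[\pi^{-n}J]$ is generated by $\pi$ and $\pi^{-n}J$.

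For $y\in J$, we have $\gamma^\ast y=a_1t+a_2t^2+\cdots$ with all $a_i\in\Og_K$, and $\pi^b$ divides $a_1$ by assumption. The pull-back of $y$ along $\gamma(\pi^bt)$ is therefore
$$a_1\pi^bt+a_2\pi^{2b}t^2+\cdots\ \in\ \pi^{2b}\Og_K[\![t]\!].$$
Hence the homomorphism $B\to\Og_K[\![t]\!]$ defined by $\gamma(\pi^bt)$ extends to $B[\pi^{-2b}J]$.
\end{proof}

\subsection{General background}

Besides the properties of dilatations recalled above, we use the following standard facts.

\begin{itemize}
\item[(A)] If $H$ is a group scheme locally of finite type over the perfect field $k$, then $H_{\mathrm{red}}$ is a smooth closed subgroup scheme of $H$ \cite[Exposé VI\textsubscript{A}, 0.2 and 1.3.1]{SGA3}.

\item[(B)] A homomorphism $g\colon\sX\to\sY$ of smooth groups is smooth if $\Lie g$ is surjective. Indeed, $g^\ast\Omega^1_{\sY/\Og_K}\to\Omega^1_{\sX/\Og_K}$ is the pull-back to $\sX$ of the dual of $\Lie g$. It is therefore split injective, and the Jacobian criterion \cite[Chapter 2.2, Proposition 8]{BLR} applies.

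\item[(C)] For every field extension $k'/k$, there is a complete discrete valuation ring $\Og_{K'}\supseteq\Og_K$ with uniformiser $\pi$ and residue field $k'$ (complete the ring given by \cite[Theorem 29.1]{Mat}). As $k$ is perfect, $k'/k$ is separable, so this extension has ramification index one in the sense of \cite{BLR}. Néron lft-models commute with base change along such extensions \cite[Chapter 10.1, Proposition 3]{BLR}. In particular, if $K'$ is the field of fractions of $\Og_{K'}$ and $\sG$ is the Néron lft-model of $G$, then $\sG(\Og_{K'})=G(K')$.

\item[(D)] Over a complete discretely valued field with algebraically closed residue field, every torsor under a torus has a rational point. This is a classical consequence of the vanishing of the Brauer groups of such fields; see \cite[Chapter X, \S7]{Serre} or \cite[Lemma 4.3]{Chai}.
\end{itemize}

\section{Chai's conjecture}

Throughout this section, $0\to T\to G\to E\to0$ is an exact sequence of semiabelian varieties over $K$ in which $T$ is a torus, and $d:=\dim E$. Let $\sT$, $\sG$, and $\sE$ be the Néron lft-models, which exist by \cite[Chapter 10.2, Theorem 2]{BLR}, and let $f\colon\sG\to\sE$ be the homomorphism extending $G\to E$. Since $T$ is smooth, so is $G\to E$, and the sequence
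\begin{equation}\label{genericLie}
0\to\Lie T\to\Lie G\to\Lie E\to0
\end{equation}
is exact. We may therefore fix an integer $b\geq0$ such that
$$\pi^b\Lie\sE\subseteq(\Lie f)(\Lie\sG).$$

\subsection{Compatible dilatations}

We define smooth groups $\sG_n$ with generic fibre $G$, together with homomorphisms $f_n\colon\sG_n\to\sE^{(n)}$ extending $G\to E$. Start with $\sG_0:=\sG$ and $f_0:=f$. Given $f_n$, put
$$Z_n:=(\ker f_{n,k})_{\mathrm{red}}\qquad\text{and}\qquad\sG_{n+1}:=(\sG_n)^{Z_n}.$$
Here $Z_n$ is a smooth closed subgroup of $\sG_{n,k}$ by (A). The composite $\sG_{n+1}\to\sG_n\to\sE^{(n)}$ is zero on special fibres, so by (\ref{univ}) it lifts to a homomorphism $f_{n+1}\colon\sG_{n+1}\to\sE^{(n+1)}$.

\begin{lemma}\label{pointslem}
Let $S$ be a flat $\Og_K$-scheme whose special fibre is reduced. Then, for all $n\geq0$,
$$\sG_n(S)=\{x\in\sG(S) : f(x)\in\sE^{(n)}(S)\}.$$
\end{lemma}

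\begin{proof}
The case $n=0$ is trivial. Since $S_k$ is reduced, a morphism $S_k\to\sG_{n,k}$ factors through $Z_n$ if and only if it factors through $\ker f_{n,k}$. Applying (\ref{univ}) to $\sG_{n+1}$ and to $\sE^{(n+1)}$, we find
$$\sG_{n+1}(S)=\{x\in\sG_n(S) : f_n(x)\in\sE^{(n+1)}(S)\}.$$
As $\sE^{(n+1)}(S)\subseteq\sE^{(n)}(S)$, the claim follows by induction.
\end{proof}

We shall apply this lemma three times: to $\Spec\Og_K[\![t]\!]$, to smooth $\Og_K$-schemes, and to the spectra of the rings in (C).

\begin{proposition}\label{smoothprop}
The map $\Lie\sG_{2b}\to\Lie\sE^{(2b)}$ is surjective. In particular, $f_{2b}$ is smooth.
\end{proposition}

\begin{proof}
Let $w\in\Lie\sE$. By the choice of $b$, there is an arc $\gamma$ on $\sG$ such that $f(\gamma)$ has velocity $\pi^bw$. Lemma \ref{arclem} shows that $f(\gamma(\pi^bt))$ lies in $\sE^{(2b)}(\Og_K[\![t]\!])$. The ring $\Og_K[\![t]\!]$ is flat over $\Og_K$, and its reduction $k[\![t]\!]$ modulo $\pi$ is reduced. Hence $\gamma(\pi^bt)$ is an arc on $\sG_{2b}$ by Lemma \ref{pointslem}. Its velocity is an element of $\Lie\sG_{2b}$ which maps to $\pi^{2b}w$. By (\ref{congLie}), this proves surjectivity, and smoothness follows from (B).
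\end{proof}

\subsection{Comparison with the Néron lft-models}

\begin{proposition}\label{kernelprop}
The kernel of $f_{2b}$ is the Néron lft-model of $T$. Consequently, (\ref{genericLie}) restricts to an exact sequence of lattices
$$0\to\Lie\sT\to\Lie\sG_{2b}\to\Lie\sE^{(2b)}\to0.$$
\end{proposition}

\begin{proof}
By Proposition \ref{smoothprop}, $\ker f_{2b}$ is a smooth group, and its generic fibre is $T$. For a smooth $\Og_K$-scheme $S$, Lemma \ref{pointslem} and the Néron mapping properties of $\sG$ and $\sE$ give
$$(\ker f_{2b})(S)=\ker\bigl(\sG(S)\to\sE(S)\bigr)=\ker\bigl(G(S_K)\to E(S_K)\bigr)=T(S_K).$$
Thus $\ker f_{2b}=\sT$. The second claim follows from Proposition \ref{smoothprop} because $\Lie$ commutes with kernels.
\end{proof}

\begin{proposition}\label{indexprop}
For every $n\geq0$, the subgroup $Z_n$ has codimension $d$ in $\sG_{n,k}$. Consequently,
$$\det\Lie\sG_n=\pi^{nd}\det\Lie\sG.$$
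\end{proposition}

\begin{proof}
Let $\eta$ be the generic point of the identity component of $\sE^{(n)}_k$, let $k'$ be an algebraic closure of its residue field, and choose $\Og_{K'}$ as in (C). Since $\sE^{(n)}$ is smooth and $\Og_{K'}$ is complete, the resulting point of $\sE^{(n)}(k')$ lifts to some $y\in\sE^{(n)}(\Og_{K'})\subseteq E(K')$. The fibre of $G\to E$ over $y$ is a torsor under $T_{K'}$. By (D) and (C), it contains a point $x\in G(K')=\sG(\Og_{K'})$. Lemma \ref{pointslem} shows that $x\in\sG_n(\Og_{K'})$, and we have $f_n(x)=y$.

Reducing modulo $\pi$, we see that the fibre of $f_{n,k}$ over $\eta$ is non-empty. The $k$-schemes $\sG_{n,k}$ and $\sE^{(n)}_k$ are smooth of pure dimensions $\dim G$ and $d$, and $\eta$ is a generic point, so this fibre has dimension $\dim G-d$. After base change to $k'$, it becomes a translate of $(\ker f_{n,k})_{k'}$. Hence $\dim Z_n=\dim G-d$. The formula for the determinant now follows from Lemma \ref{Lielem} by induction.
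\end{proof}

\begin{corollary}\label{detcor}
Under the isomorphism $\det\Lie G\cong\det\Lie T\otimes_K\det\Lie E$ induced by (\ref{genericLie}), we have
$$\det\Lie\sG=\det\Lie\sT\otimes_{\Og_K}\det\Lie\sE.$$
\end{corollary}

\begin{proof}
Using Proposition \ref{indexprop}, Proposition \ref{kernelprop}, and (\ref{congLie}) in turn, we obtain
\begin{align*}
\pi^{2bd}\det\Lie\sG&=\det\Lie\sG_{2b}\\
&=\det\Lie\sT\otimes_{\Og_K}\det\Lie\sE^{(2b)}\\
&=\pi^{2bd}\,(\det\Lie\sT\otimes_{\Og_K}\det\Lie\sE).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Chai's conjecture}

\begin{theorem}\label{Chaithm}
For every exact sequence $0\to T\to G\to E\to0$ of semiabelian varieties over $K$ in which $T$ is a torus, we have
$$c(G)=c(T)+c(E).$$
\end{theorem}

\begin{proof}
Choose a finite separable extension $L/K$ over which $T$, $G$, and $E$ all have semiabelian reduction. Let $\pi_L$ be a uniformiser of $\Og_L$, put $e:=e_{L/K}$, and let $\sT_L$, $\sG_L$, and $\sE_L$ be the Néron lft-models of $T_L$, $G_L$, and $E_L$. The definition of the base change conductor says that
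$$(\det\Lie\sG)\otimes_{\Og_K}\Og_L=\pi_L^{e\,c(G)}\det\Lie\sG_L,$$
and likewise for $T$ and $E$. The ring $\Og_L$ is again a Henselian discrete valuation ring with perfect residue field, so Corollary \ref{detcor} holds over $L$ as well as over $K$. Applying it first over $K$ and then over $L$, we get the following equalities of lattices in $\det\Lie G_L$:
\begin{align*}
\pi_L^{e\,c(G)}\det\Lie\sG_L&=(\det\Lie\sT\otimes_{\Og_K}\det\Lie\sE)\otimes_{\Og_K}\Og_L\\
&=\pi_L^{e\,(c(T)+c(E))}\,(\det\Lie\sT_L\otimes_{\Og_L}\det\Lie\sE_L)\\
&=\pi_L^{e\,(c(T)+c(E))}\det\Lie\sG_L.
\end{align*}
Comparing exponents proves the theorem.
\end{proof}

The main theorem of \cite{Ov} is a special case.

\begin{corollary}\label{Jaccor}
Let $C$ be a proper $K$-scheme of pure dimension one such that $\Pic^0_{C/K}$ is semiabelian, with toric part $T$ and Abelian part $E$. Then $c(\Pic^0_{C/K})=c(T)+c(E)$.
\end{corollary}

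\begin{proof}
Apply Theorem \ref{Chaithm} to the sequence $0\to T\to\Pic^0_{C/K}\to E\to0$.
\end{proof}

\noindent\textbf{Remark.} The perfectness of $k$ was used only in (A) and (C), and the assumption that the semiabelian variety $T$ is a torus only through (D). By the counterexamples in \cite{OS}, neither hypothesis can be dropped from Theorem \ref{Chaithm}.

\subsection{An example}

The following computation illustrates the construction and shows that all $2b$ steps can be necessary. Take $K=\mathbf{Q}_2$ and $L=K(\sqrt2)$, and let $G\to E$ be the norm map $\Res_{L/K}\Gm\to\Gm$. The homomorphism $f$ is bijective on groups of components, so we may restrict attention to the identity components $\Res_{\Og_L/\Og_K}\Gm$ and $\Gm$. There, $f$ sends $x+y\sqrt2$ to
$$z=x^2-2y^2.$$
The map on Lie algebras is the trace $\Og_L\to\mathbf{Z}_2$, whose image is $2\mathbf{Z}_2$, so we can take $b=1$.

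The centre $Z_0$ is given by $x=1$. In the coordinates defined by $x=1+2u$ and $z=1+2z_1$, the map $f_1$ reads
$$z_1=2u+2u^2-y^2,$$
and is not smooth. The centre $Z_1$ is given by $y=0$. With $y=2v$ and $z_1=2z_2$, the map $f_2$ reads
$$z_2=u+u^2-2v^2,$$
and is smooth. Both centres have codimension $1=\dim E$, and the kernel $u+u^2=2v^2$ of $f_2$ is the Néron model of the norm one torus of $L/K$.

\end{document}
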